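\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\an}{\mathrm{an}}
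\newcommand{\df}{\mathrm{def}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Definable Stein factorization]{Definable Stein factorization exists for reduced spaces, but not in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the existence problem for Stein factorization in o-minimal complex geometry. A proper morphism has a definable Stein factorization if its source is reduced or if it is projective, while a semialgebraic family of thickened elliptic curves has none in any o-minimal structure. For reduced spaces we also prove an o-minimal version of the algebraization theorem of Moishezon and Artin.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of Peterzil and Starchenko~\cite{PS08,PS09}, Bakker, Brunebarbe and Tsimerman introduced definable complex analytic spaces, with nilpotents allowed, and used them to algebraize images of period maps~\cite{BBT23}. To algebraize Shafarevich morphisms they needed Stein factorization in this category. They constructed it when the source is seminormal~\cite[Thm.~2.1]{BBT24} and left the general case open.

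Classically, Stein factorization is deduced from Grauert's Direct Image Theorem. Esnault and Kerz have since shown that the definable analogue of Grauert's theorem is false~\cite{EK26}. This rules out the usual proof, but it does not decide whether Stein factorization exists. In this note we decide the question.

Fix an arbitrary o-minimal expansion of the real field. A \emph{definable Stein factorization} of a proper morphism $f\colon X\to S$ of definable complex analytic spaces is a factorization
\[
X\xrightarrow{\ g\ }Y\xrightarrow{\ h\ }S
\]
in that category, with $g$ proper, $\cO_Y=g_*\cO_X$ and $h$ finite, whose analytification is the classical Stein factorization. We call $f$ \emph{projective} if, over each member $U$ of a finite definable open covering of $S$, the source is a closed subspace of some $\PP^n\times U$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $f\colon X\to S$ be a proper morphism of definable complex analytic spaces. If $X$ is reduced, or if $f$ is projective, then $f$ has a definable Stein factorization.
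\item There is a proper flat morphism $f\colon X\to\G_m$ of semialgebraic complex analytic spaces, with $X$ a local complete intersection of dimension two, which has no definable Stein factorization in any o-minimal structure. In fact, the middle term of its classical Stein factorization is not biholomorphic to any definable complex analytic space.
\end{enumerate}
\end{thm}

\begin{rmk}
If the structure expands $\mathbb R_{\rm an}$, the condition on the analytification follows from the other conditions. The reason is that a holomorphic function near a compact fiber becomes definable on a smaller neighborhood, see~\cite[Sec.~3.1]{EK26}.
\end{rmk}

Part (1) rests on the fact that half of Grauert's theorem survives. The direct image of a coherent sheaf under a proper morphism need not be coherent, but its finitely generated subsheaves always are, see Proposition~\ref{prop:rel}. It follows that the conclusion of Grauert's theorem passes to subsheaves. For reduced $X$ this lets us descend from the normalization, to which~\cite{BBT24} applies. For projective $f$ it lets us determine exactly which sheaves satisfy Grauert's theorem together with all their twists, see Proposition~\ref{prop:proj}.

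For part (2) we use the semialgebraic line bundle which Esnault and Kerz attach to a family of rank one local systems. On an elliptic curve, its members are holomorphically trivial for an infinite discrete set of parameters. We build this line bundle into the structure sheaf of $X$ in such a way that the embedding dimension of the classical Stein factor jumps exactly on that set.

When the base is algebraic, one can ask whether $X$ itself is algebraic. The known theorems treat closed subspaces~\cite{PS09,BBT23} and proper images~\cite{BBT23} of algebraic spaces. Our second result treats spaces lying over them.

\begin{thm}\label{thm:alg}
Let $S$ be a complex algebraic variety and let $f\colon X\to S^\df$ be a proper morphism from a reduced definable complex analytic space. The following are equivalent.
\begin{enumerate}
\item $f$ is the definabilization of a morphism of algebraic spaces.
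\item Every irreducible component $Z$ of $X$ carries $\dim Z$ definable meromorphic functions whose differentials are generically independent.
\end{enumerate}
In particular, every reduced definable proper modification of an algebraic variety is algebraic.
\end{thm}

If $S$ is a point and the structure is $\mathbb R_{\rm an}$, this is the theorem of Moishezon and Artin~\cite{Moi67,Art70} for reduced spaces. The proof applies the compact case along transversal slices and uses the definable Chow Theorem to spread out the result.

\section{Preliminaries}

Here we fix the terminology and state the results of definable complex geometry on which the proofs rely.

\subsection{Reminder on definable complex analytic spaces}

From now on, a \emph{space} is a Hausdorff definable complex analytic space in the sense of~\cite[Sec.~2]{BBT23}. Sheaves on a space live on its definable site, and \emph{locally} means on the members of a finite definable open covering. Analytification is denoted by $(-)^\an$. A \emph{variety} is a reduced separated scheme of finite type over $\C$.

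Spaces have fiber products, and morphisms $X\to\C^n$ correspond to $n$-tuples of sections of $\cO_X$. We use the following facts from~\cite[Sec.~2]{BBT23} and~\cite{PS08}.

\begin{itemize}
\item[(D1)] The sheaf $\cO_X$ is coherent. Analytification of coherent sheaves is exact and faithful.
\item[(D2)] Direct image under a finite morphism preserves coherence and commutes with analytification.
\item[(D3)] A closed definable analytic subset $Z$ has finitely many irreducible components. These components and the singular locus of $Z$ are definable. The reduced structure on $Z$ is cut out by a coherent ideal $\cI_Z$, and a coherent sheaf supported on $Z$ is killed by a power of $\cI_Z$.
\item[(D4)] Every increasing chain of coherent subsheaves of a coherent sheaf is stationary.
\item[(D5)] A reduced space of pure dimension $d$ is locally a closed subspace of a definable open subset of some $\C^n$ on which a linear projection induces a finite morphism onto a definable open subset of $\C^d$.
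\end{itemize}

Reducedness is preserved by analytification, since the local rings are excellent by the Jacobian criterion. By (D1), the vanishing of a section, an inclusion of coherent subsheaves and the bijectivity of a map of coherent sheaves can all be tested after analytification. Together with (D2), this shows that a morphism of spaces is an isomorphism if its analytification is one. Local finite presentations show that analytification of coherent sheaves commutes with pullback and with $\mathcal Hom$.

\subsection{Three theorems on proper morphisms}

\begin{thm}[{\cite[Thm.~2.1]{BBT24}}]\label{thm:semi}
Let $f\colon X\to S$ be a proper morphism of spaces with $X^\an$ seminormal. Then $f$ has a definable Stein factorization.
\end{thm}

The cited theorem produces a quasi-finite second map. This map is finite here because $f$ is proper.

\begin{thm}[{\cite[Cor.~4.5]{PS09}}]\label{thm:chow}
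A closed definable analytic subset of a variety is Zariski closed.
\end{thm}

We will use this as follows. Let $Z\to V^\df$ be a proper morphism to a variety and let $k\ge0$. The set of points of $V$ whose fiber has dimension at least $k$ is definable, and it is closed analytic by Remmert's semicontinuity and proper mapping theorems. So it is Zariski closed.

\begin{thm}[{\cite[Thms.~1.3 and 1.4]{BBT23}}]\label{thm:image}
Let $V$ be a variety and let $V^\df\to X$ be a proper surjective morphism to a reduced space. Then $X$ is the definabilization of an algebraic space. Moreover, every morphism between definabilizations of algebraic spaces is algebraic.
\end{thm}

The last assertion is o-minimal GAGA applied to the ideal of the graph.

\section{Stein factorization}

Let $f\colon X\to S$ be a proper morphism of spaces. We say that a coherent sheaf $\cF$ on $X$ is \emph{good} for $f$ if $f_*\cF$ is coherent and the canonical map
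\[
(f_*\cF)^\an\to f^\an_*\cF^\an
\]
is an isomorphism. This condition is local on $S$. We first show that $\cO_X$ is good in the two cases of Theorem~\ref{thm:main}(1), and then construct the counterexample.

\subsection{Relations among sections of a direct image}

\begin{prop}\label{prop:rel}
Let $f\colon X\to S$ be proper, let $\cF$ be coherent on $X$ and let $\cE$ be coherent on $S$. Then the kernel of every homomorphism $\varphi\colon\cE\to f_*\cF$ is coherent, and its analytification is
\[
\cR:=\ker\bigl(\cE^\an\to f^\an_*\cF^\an\bigr).
\]
\end{prop}

Taking $\cE=\cO_S$ and $\cF=\cO_X$, we see that every proper morphism has a definable scheme-theoretic image. The reduction to a generic subbundle in the proof below is modeled on the proof of o-minimal GAGA in~\cite[Sec.~3]{BBT23}.

\begin{proof}
The sheaf $\cR$ is coherent by Grauert's classical theorem~\cite[Ch.~10]{GR84}. It is enough to find, locally on $S$, a coherent subsheaf $\cK\subset\cE$ with $\cK^\an=\cR$. Indeed, by (D1) a section $e$ of $\cE$ then satisfies
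\[
\varphi(e)=0\iff e^\an\in\cR\iff e\in\cK.
\]

\emph{Step 1: reduction to a torsion-free sheaf.} Let $0\to\cF'\to\cF\to\cF''\to0$ be an exact sequence of coherent sheaves. If the proposition holds for $\cF'$ and $\cF''$, then it holds for $\cF$. To see this, apply it first to $\cE\to f_*\cF''$, with kernel $\cE'$, and then to the induced map $\cE'\to f_*\cF'$.

We argue by induction on the dimension of the support of $\cF$. By (D3), $\cF$ has a finite filtration each of whose graded pieces is a coherent sheaf on a reduced irreducible component $Z$ of the support. Map such a piece to its double dual over $\cO_Z$. The kernel has support of smaller dimension, and the image has torsion-free analytification. So we may assume that $X$ is reduced and irreducible and that $\cF^\an$ is torsion-free.

\emph{Step 2: reduction to a smooth base.} The set $W=f(X)$ is definable, and it is closed, analytic and irreducible by Remmert's theorem. As $X$ is reduced, $f$ factors through the reduced space $W$, and $\varphi$ kills $\cI_W\cE$. We may therefore assume that $S=W$.

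Put $d=\dim S$. After localizing on $S$, there is by (D5) a finite morphism $\pi\colon S\to U$ onto a definable open subset of $\C^d$. The space $X$ may no longer be irreducible, but the smooth points at which $\pi\circ f$ is a submersion are dense in it.

Suppose the proposition holds for $\pi\circ f$ and $\pi_*\varphi$, and put $\cK'=\ker\pi_*\varphi$. Then $(\cK')^\an=\pi^\an_*\cR$ by (D2). Since $\pi$ is finite, the pullback of $\pi^\an_*\cR$ maps onto $\cR$. Hence the image $\cK$ of $\pi^*\cK'\to\cE$ satisfies $\cK^\an=\cR$.

So we may assume that $S=U$. Writing $\cE$ locally as a quotient of a free sheaf, we may also assume that $U$ is connected and that $\cE=\cO_U^r$. Then $\varphi$ is given by sections $\sigma_1,\dots,\sigma_r$ of $\cF$.

\emph{Step 3: the general fiber of $\cR$.} Let $X^\circ$ be the dense open subset of $X$ on which $X^\an$ is smooth, $\cF^\an$ is locally free and $f$ is a submersion. It is definable, because these conditions are expressed by the ranks of matrices of definable functions and their local constancy. The subspaces
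\[
\Gamma_u=\Bigl\{c\in\C^r \;:\; \sum_i c_i\sigma_i(x)=0\ \text{ for all } x\in X^\circ\cap f^{-1}(u)\Bigr\},\qquad u\in U,
\]
form a definable family. Hence $\dim\Gamma_u$ is locally constant on a dense definable open subset $U^\circ\subset U$.

We claim that $\Gamma$ is a holomorphic subbundle over $U^\circ$. Given $u_0\in U^\circ$, finitely many points of $X^\circ\cap f^{-1}(u_0)$ suffice to cut out $\Gamma_{u_0}$. Extend them to holomorphic sections of $f$ near $u_0$. Evaluating the $\sigma_i$ along these sections gives a holomorphic matrix $M(u)$ with $\Gamma_u\subset\ker M(u)$, and equality holds at $u_0$. For $u$ near $u_0$ we have
\[
\dim\ker M(u)\le\dim\ker M(u_0)=\dim\Gamma_u.
\]
So $\Gamma_u=\ker M(u)$ and $M$ has constant rank, which proves the claim.

Let $a\colon V\to\C^r$ be holomorphic on an open subset $V\subset U$. Since $f|_{X^\circ}$ is open, the set $X^\circ\cap f^{-1}(V\cap U^\circ)$ is dense in $f^{-1}(V)$. Since $\cF^\an$ is torsion-free, it follows that
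\begin{equation}\label{eq:gamma}
a\in\cR(V)\iff a(u)\in\Gamma_u\ \text{ for all } u\in V\cap U^\circ .
\end{equation}

\emph{Step 4: clearing denominators.} By~\eqref{eq:gamma}, the coherent sheaf $\cE^\an/\cR$ is torsion-free. Let $k$ be the rank of $\cR$. After permuting coordinates, there is an $(r-k)\times k$ matrix $B$ of meromorphic functions on $U$ such that the sections of $\cR$ are the holomorphic pairs $(a,a')$ with $a'=Ba$.

Let $U'\subset U^\circ$ be the set where $\Gamma_u$ projects isomorphically onto $\C^k$. It is dense, open and definable. For $u\in U'$ the space $\Gamma_u$ is the graph of $B(u)$, so $B|_{U'}$ is holomorphic and definable. The polar set $D$ of $B$ consists of the points near which $B|_{U'}$ is unbounded, so $D$ is definable. By (D3) it has finitely many components. Thus the pole orders of $B$ are bounded by some $N$.

Localizing again, we may assume that $U$ is connected and carries a non-zero definable holomorphic function $t$ vanishing on $D$. The matrix $t^NB$ is holomorphic. It is also definable, since its graph is the closure of its graph over $U'$. The kernel $\cK$ of
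\[
\cO_U^k\oplus\cO_U^{r-k}\to\cO_U^{r-k},\qquad (a,a')\mapsto t^Na'-(t^NB)a,
\]
is coherent and satisfies $\cK^\an=\cR$.
\end{proof}

\begin{cor}\label{cor:good}
Let $f\colon X\to S$ be proper and let $\cF$ be coherent on $X$.
\begin{enumerate}
\item If $\cF$ is good, so is every coherent subsheaf $\cF'\subset\cF$.
\item If, locally on $S$, finitely many sections of $f_*\cF$ generate $f^\an_*\cF^\an$, then $\cF$ is good.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Proposition~\ref{prop:rel} to $f_*\cF\to f_*(\cF/\cF')$.

For (2), let $\cG\subset f_*\cF$ be generated by the given sections. By Proposition~\ref{prop:rel}, $\cG$ is coherent and $\cG^\an\to f^\an_*\cF^\an$ is injective, hence bijective. If $\sigma$ is a section of $f_*\cF$ over a definable open set $U$, the same applies to $\cG|_U+\cO_U\sigma$. So $\sigma$ lies in $\cG$ by (D1), and $\cG=f_*\cF$.
\end{proof}

\subsection{Reduced spaces}

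\begin{prop}\label{prop:red}
If $f\colon X\to S$ is proper and $X$ is reduced, then $\cO_X$ is good.
\end{prop}

\begin{proof}
Let $\nu\colon X'\to X$ be the normalization given by Lemma~\ref{lem:norm}. By Theorem~\ref{thm:semi}, the morphism $f\circ\nu$ has a definable Stein factorization $h'\circ g'$, with middle term $Y'$. By (D2), the sheaf
\[
f_*\nu_*\cO_{X'}=h'_*\cO_{Y'}
\]
is coherent, with analytification $f^\an_*(\nu_*\cO_{X'})^\an$. Thus $\nu_*\cO_{X'}$ is good. Its subsheaf $\cO_X$ is then good by Corollary~\ref{cor:good}(1).
\end{proof}

The next two lemmas are the definable forms of classical constructions, and we claim no originality for them.

\begin{lem}\label{lem:spec}
Let $\cA$ be a coherent commutative $\cO_S$-algebra. There is a finite morphism $h\colon\Spec\cA\to S$ with $h_*\cO=\cA$ whose analytification is the analytic spectrum of $\cA^\an$. For any morphism $t\colon T\to S$, the $S$-morphisms $T\to\Spec\cA$ correspond to the algebra homomorphisms $\cA\to t_*\cO_T$.
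\end{lem}

\begin{proof}
Locally, choose module generators $a_1,\dots,a_n$ of $\cA$ and finitely many generators of their linear relations. Express $1$ and all products $a_ia_j$ in terms of the $a_i$. These finitely many equations present $\cA$ as an algebra and cut out a closed subspace of $S\times\C^n$. This subspace has the stated universal property and the stated analytification. In particular it is finite over $S$, and $\cA\to h_*\cO$ is an isomorphism by (D1) and (D2). The local pieces glue by the universal property.
\end{proof}

\begin{lem}\label{lem:norm}
For a reduced space $X$ there is a finite morphism $X'\to X$ whose analytification is the normalization of $X^\an$.
\end{lem}

\begin{proof}
We may treat the irreducible components separately, so assume that $X$ has pure dimension. Put $X_0=X$ and $X_{i+1}=\Spec\mathcal End(\mathcal J_i)$, where $\mathcal J_i$ is the ideal of the reduced singular locus of $X_i$. By the criterion of Grauert and Remmert~\cite[Ch.~6, \S5]{GR84}, $\mathcal End(\mathcal J_i)^\an$ is a subalgebra of the normalization sheaf of $X_i^\an$, and it equals the structure sheaf only if $X_i^\an$ is normal. Let $\cA_i$ be the direct image of $\cO_{X_i}$ on $X$. It suffices to show that the increasing chain $(\cA_i)$ is stationary, and this can be checked locally.

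So let $\pi\colon X\to U$ be as in (D5), with $U$ connected. Choose a linear form $w$ separating the points of one unramified fiber. The discriminant $\delta$ of the characteristic polynomial of $w$ is a non-zero holomorphic function on $U$. It is definable, because off the branch locus its value at $u$ is, up to sign, $\prod(w(x)-w(x'))$, where $x\ne x'$ run through $\pi^{-1}(u)$.

The discriminant is a universal denominator for $X^\an$, see~\cite[Ch.~7]{GR84}. Hence $\delta\cA_i\subset\cO_X$ by (D1). The chain $(\delta\cA_i)$ is stationary by (D4). Multiplication by $\delta$ is injective on each $\cA_i$, so $(\cA_i)$ is stationary as well.
\end{proof}

\subsection{Projective morphisms}

Let $S$ be any space and let $p\colon\PP^n\times S\to S$ be the projection. Call a sheaf \emph{split} if it is a finite direct sum of sheaves $\cO(a)$.

\begin{prop}\label{prop:proj}
For a coherent sheaf $\cF$ on $\PP^n\times S$ the following are equivalent.
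\begin{itemize}
\item[(a)] $\cF(m)$ is good for $p$ for all $m\in\Z$.
\item[(b)] Locally on $S$, $\cF$ is a quotient of a split sheaf.
\item[(c)] Locally on $S$, $\cF$ is a quotient of a coherent subsheaf of a split sheaf.
\end{itemize}
In particular, $\cO_X$ is good for every projective morphism $X\to S$.
\end{prop}

\begin{proof}
We use the following classical facts, valid over any complex space~\cite[Ch.~IV]{BS76}. The sheaf $p^\an_*\cO(a)$ is free on the monomials of degree $a$, and $\cO(a)$ has no higher direct images for $a\ge0$. The functor $R^ip^\an_*$ vanishes on coherent sheaves for $i>n$. Near a given fiber, all large twists of a coherent sheaf are generated by their direct images.

Assume (a). Let $\cF_m$ be the sum of the images of the maps $(p^*p_*\cF(j))(-j)\to\cF$ for $0\le j\le m$. This increasing chain of coherent subsheaves is stationary by (D4). Each stalk of $\cF^\an$ equals that of $\cF_m^\an$ for some $m$. So $\cF=\cF_m$ for large $m$, and local generators of the sheaves $p_*\cF(j)$ give (b).

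Split sheaves satisfy (a) by Corollary~\ref{cor:good}(2). Their coherent subsheaves satisfy (a) by Corollary~\ref{cor:good}(1), and hence (b). This shows that (b) and (c) are equivalent.

Assume (b). By the preceding paragraph there is, locally on $S$, an exact sequence
\[
\cE_n\to\dots\to\cE_0\to\cF\to0
\]
with all $\cE_j$ split. Let $\cK_j\subset\cE_j$ be the kernel of the map leaving $\cE_j$. Take $m$ so large that all summands of all $\cE_j(m)$ have non-negative degree. Then
\[
R^1p^\an_*\cK_0(m)^\an\cong\dots\cong R^{n+1}p^\an_*\cK_n(m)^\an=0 .
\]
So the monomial sections of $\cE_0(m)$ generate $p^\an_*\cF(m)^\an$, and $\cF(m)$ is good by Corollary~\ref{cor:good}(2). The homogeneous coordinates embed $\cF(m-1)$ into $\cF(m)^{\oplus(n+1)}$. Now (a) follows from Corollary~\ref{cor:good}(1) by descending induction.
\end{proof}

\subsection{A family of thickened elliptic curves}\label{subsec:ex}

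Let $C$ be an elliptic curve with $C^\an=\C/(\Z+\tau\Z)$, and put $q=e^{2\pi i\tau}$. Let $\alpha\in H^1(C,\Z)$ take the values $0$ and $1$ on the periods $1$ and $\tau$.

We recall the line bundle of~\cite[Sec.~3.2]{EK26} in this case. By triangulation~\cite[Ch.~8]{vdD98}, $C$ has a finite covering by contractible semialgebraic open sets $C_i$. Represent $\alpha$ by a \v Cech cocycle of locally constant functions $n_{ij}\colon C_i\cap C_j\to\Z$. Each $C_i\cap C_j$ has finitely many connected components. Therefore the functions $s^{n_{ij}}$ define a semialgebraic line bundle $\cL$ on $C\times\G_m$, where $s$ is the coordinate on $\G_m$.

Up to replacing $s$ by $s^{-1}$, the holomorphic sections of $\cL_s$ are the entire functions $u$ with $u(z+1)=u(z)$ and $u(z+\tau)=su(z)$. Fourier expansion gives
\begin{equation}\label{eq:jump}
h^0(\cL_s^\an)=\begin{cases}1&\text{if } s\in q^\Z,\\ 0&\text{otherwise.}\end{cases}
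\end{equation}

Fix an algebraic line bundle $\cN$ of degree two on $C$. On $C\times\G_m$ put $\cM_1=\cN$ and $\cM_2=\cN\otimes\cL$. Make $\cO\oplus\cM_i$ into an algebra in which $\cM_i$ is an ideal of square zero, and set
\[
X=\Spec\bigl((\cO\oplus\cM_1)\otimes(\cO\oplus\cM_2)\bigr).
\]
This is a semialgebraic space. Locally it is the product of an open subset of $C\times\G_m$ with $\Spec\C[v,w]/(v^2,w^2)$. So $X$ is a local complete intersection, and the projection $f\colon X\to\G_m$ is proper and flat.

Let $Y$ be the analytic spectrum of $f^\an_*\cO_{X^\an}$. Its underlying topological space is $\C^\times$.

\begin{claim}\label{claim:emb}
The embedding dimension of $Y$ is $6$ at the points of $q^\Z$ and $5$ at all other points.
\end{claim}

\begin{proof}
We have
\[
f^\an_*\cO_{X^\an}=\cO\oplus\cV_1\oplus\cV_2\oplus\cV_3,
\]
where $\cV_1,\cV_2,\cV_3$ are the analytic direct images of $\cM_1$, $\cM_2$ and $\cM_1\otimes\cM_2$. These line bundles have positive degree on the fibers. So the $\cV_i$ are locally free of ranks $2,2,4$, and their formation commutes with base change. The only non-zero product among them is $\cV_1\otimes\cV_2\to\cV_3$, whose fiber at $s$ is the map of spaces of holomorphic sections
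\[
\mu_s\colon H^0(\cN)\otimes H^0(\cN\otimes\cL_s)\to H^0(\cN^2\otimes\cL_s).
\]
Hence the cotangent space of $Y$ at $s$ has dimension $1+2+2+\dim\coker\mu_s$.

We apply the base point free pencil trick. Tensoring
\[
0\to\cN^{-1}\to H^0(\cN)\otimes\cO_C\to\cN\to0
\]
with $\cN\otimes\cL_s$ shows that $\ker\mu_s=H^0(\cL_s^\an)$. The source and the target of $\mu_s$ both have dimension four, so the claim follows from~\eqref{eq:jump}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In both cases of (1), $\cO_X$ is good for $f$ by Propositions~\ref{prop:red} and~\ref{prop:proj}. Put $Y=\Spec f_*\cO_X$. Lemma~\ref{lem:spec} gives a factorization $f=h\circ g$ through $Y$, with $h$ finite, whose analytification is the classical Stein factorization. In particular $g$ is proper.

If $X$ is a closed subspace of $\PP^n\times S$, then it is also one of $\PP^n\times Y$. So the same two propositions show that $\cO_X$ is good for $g$. Thus $\cO_Y\to g_*\cO_X$ is a map of coherent sheaves whose analytification is bijective. It is an isomorphism by (D1).

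For (2), take the morphism $f$ of Subsection~\ref{subsec:ex}. In a space definable in any o-minimal structure, the points of a given embedding dimension form a definable set, since this dimension is read off from the rank of the Jacobian matrix of local equations. A definable set has finitely many connected components. By Claim~\ref{claim:emb}, the points of embedding dimension $6$ in the classical Stein factor form an infinite discrete set. So this factor is not biholomorphic to any definable space. \qed

\section{Algebraization}

By Theorem~\ref{thm:image}, proving Theorem~\ref{thm:alg} amounts to dominating $X$ by a variety. We do this first for modifications.

\subsection{A definable Chow lemma}

Let $S$ be an irreducible quasi-projective variety. In this subsection, a \emph{modification} of $S$ is a proper morphism $X\to S^\df$ from a reduced irreducible space which is an isomorphism over a dense Zariski open subset $S^\circ$. A \emph{cover} of $S$ is a projective surjective morphism $V\to S$ from an irreducible variety.

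Fix a modification $X$. For a cover $V$, the preimage of $S^\circ$ in $V$ maps to $X$. Let $X_V\subset V\times_SX$ be the closure of the graph of this map. It is an irreducible component of the fiber product, so it is definable and is a modification of $V$.

Let $B(V)\subset V$ be the set of points over which $X_V$ has an infinite fiber. It is Zariski closed by Theorem~\ref{thm:chow}. A further cover $V'\to V$ maps $B(V')$ into $B(V)$. If $V$ is normal, then $X_V\to V$ is an isomorphism outside $B(V)$, since it is finite and bimeromorphic there.

\begin{prop}\label{prop:chow}
For every modification $X\to S^\df$ there is a cover $V\to S$ which lifts to a morphism $V^\df\to X$. The lift is proper and surjective.
\end{prop}

\begin{proof}
It suffices to find a normal cover with $B(V)=\emptyset$. Choose a cover $V$ for which the Zariski closed image $T\subset S$ of $B(V)$ is minimal. We may replace $V$ by its normalization. Suppose that $T\ne\emptyset$.

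Take an affine open subset $U\subset S$ which meets $T$. By algebraic Noether normalization there is a morphism $\pi\colon U\to A=\mathbb A^e$ whose restriction to $T\cap U$ is finite and surjective. Let $V_U$ be the preimage of $U$, and embed it as a dense open subset of a variety $W$ which is projective over $A$.

The set $B_U=B(V)\cap V_U$ is proper over $A$, so it is closed in $W$. We can therefore glue the part of $X_V$ over $V_U$ to $W\setminus B_U$ along $V_U\setminus B_U$. The result is a modification $M$ of $W$.

By Lemma~\ref{lem:spread} there are a dense open subset $A_0\subset A$ and a cover $W'$ of $W\times_AA_0$ with $B(W')=\emptyset$ relative to $M$. Put $U_0=\pi^{-1}(A_0)$, and note that $U_0$ meets $T$. Embed the part of $W'$ over $V_{U_0}$ as a closed subvariety of some $V_{U_0}\times\PP^N$, and let $V'$ be its closure in $V\times\PP^N$. Then $V'$ is a cover of $V$, and the image of $B(V')$ in $S$ is contained in $T\setminus U_0$. This contradicts the minimality of $T$.
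\end{proof}

\begin{lem}\label{lem:spread}
Let $W\to A$ be a projective surjective morphism of irreducible quasi-projective varieties, and let $M$ be a modification of $W$. After replacing $A$ by a dense Zariski open subset, there is a cover $W'\to W$ with $B(W')=\emptyset$ relative to $M$.
\end{lem}

\begin{proof}
Let $W^\circ$ be a dense Zariski open subset over which $M\to W$ is an isomorphism. After shrinking $A$, all fibers $W_a$ have the same pure dimension $d$, and $W^\circ_a$ is dense in $W_a$. Call a closed subscheme $Q\subset W_a\times\PP^N$ \emph{admissible} if
\begin{itemize}
\item $Q$ has pure dimension $d$ and maps onto $W_a$;
\item the preimage $Q^\circ$ of $W^\circ$ is dense in $Q$;
\item the map $Q^\circ\to M$ extends continuously to $Q$.
\end{itemize}

Admissible subschemes exist for every $a$. Indeed, each irreducible component of the closure of $W^\circ_a$ in $M$ is compact and bimeromorphic to a projective variety. By Moishezon's theorem~\cite{Moi67}, it is the image of a projective manifold under a holomorphic bimeromorphic map. The disjoint union of these manifolds maps algebraically to $W_a$ by Chow's theorem, and the graph of this map is admissible.

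The relative Hilbert schemes of $W\times\PP^N$ over $A$, for all $N$, consist of countably many pieces of finite type. In each piece take the Zariski closure of the set of admissible points. Since $A(\C)$ is not a countable union of proper subvarieties, some irreducible component $H$ of one of these closures dominates $A$. The admissible points are Zariski dense in $H$.

Let $Q\to H$ be the universal family. By constructibility we may shrink $H$ so that every fiber $Q_h$ has pure dimension $d$ and maps onto the corresponding $W_a$. By flatness, $Q$ has pure dimension $d+\dim H$.

Let $\Gamma\subset Q\times_WM$ be the closure of the graph of $Q^\circ\to M$. It is a union of irreducible components of the fiber product. So it is a closed definable analytic subset, of pure dimension $d+\dim H$ and proper over $H$. Its part $\partial\Gamma$ over $W\setminus W^\circ$ has smaller dimension. By Theorem~\ref{thm:chow}, the points $h$ with $\dim(\partial\Gamma)_h\ge d$ form a proper Zariski closed subset of $H$, which we remove.

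Every irreducible component of a fiber $\Gamma_h$ has dimension at least $d$, so none lies in $\partial\Gamma$. Thus $\Gamma_h$ is the closure of the graph of $Q_h^\circ\to M$. If $h$ is admissible, it follows that $\Gamma_h\to Q_h$ is bijective. The set of $h$ for which $\Gamma_h\to Q_h$ has an infinite fiber is Zariski closed, again by Theorem~\ref{thm:chow}, and it contains no admissible point. After removing it, $\Gamma\to Q$ has finite fibers.

Finally, choose a locally closed subvariety $H'\subset H$ which is finite and surjective over a dense open subset of $A$, and replace $A$ by that subset. Then $Q\times_HH'\to W$ is projective and surjective. Let $W'$ be a reduced irreducible component which maps onto $W$. We have $M_{W'}\subset\Gamma$, so $B(W')=\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Rational functions are definable, so (1) implies (2). Assume (2). By Theorem~\ref{thm:image}, it suffices to find, for each irreducible component of $X$, a proper surjective morphism onto it from a variety. So let $X$ be irreducible of dimension $n$.

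Replace $X$ by the closure in $X\times(\PP^1)^n$ of the graph of the given meromorphic functions. Replace $S$ by the image of this closure in $S\times(\PP^1)^n$, which is a variety by Theorem~\ref{thm:chow}. Now $f$ is surjective and $\dim S=n$.

The points at which $f$ is not a local isomorphism of manifolds form a nowhere dense closed definable analytic subset of $X$. Its image is a proper Zariski closed subset of $S$, and over the complement $f$ is a connected finite unramified covering. By the Riemann existence theorem this covering is algebraic. Using the algebraic Chow lemma, we obtain an irreducible quasi-projective variety $S_1$ and a proper morphism $S_1\to S$ which is analytically isomorphic to $f$ over a dense Zariski open subset of $S$.

The closure $X_1$ of the graph of this isomorphism is an irreducible component of $S_1\times_SX$, so it is definable. It is a modification of $S_1$, and $X_1\to X$ is proper and surjective. Proposition~\ref{prop:chow} gives a proper surjective morphism $V^\df\to X_1$ from a variety, and composing it with $X_1\to X$ finishes the proof. \qed

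\begin{rmk}
Reducedness cannot be dropped from Theorem~\ref{thm:alg} either. The space $X$ of Subsection~\ref{subsec:ex} has the algebraic reduction $C\times\G_m$. However, $X\to\G_m$ is not algebraic, since its Stein factorization would then be algebraic.
\end{rmk}

\end{document}
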